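\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\par\nobreak\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\begin{center}
\textbf{Polynomial differential systems in three variables with\\
the maximum number of invariant straight lines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the maximum number of isolated invariant straight lines of a
polynomial differential system of degree $d\ge2$ in $\C^3$ is $7d^2-5d+1$.
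For one--dimensional foliations of degree $d$ of $\PP^3$ the maximum is
$7d^2-2d+1$. No genericity is assumed. The systems which reach the maximum
are characterized by conditions on two comitants.
\end{abstract}

\sect{1. Introduction and statement of the main results}

Let $P,Q,R\in\C[x,y,z]$ be polynomials without a common factor. The
differential system
\begin{equation}\label{sys}
\frac{dx}{dt}=P(x,y,z),\qquad \frac{dy}{dt}=Q(x,y,z),\qquad
\frac{dz}{dt}=R(x,y,z)
\end{equation}
has {\it degree} $d=\max(\deg P,\deg Q,\deg R)$. We assume $d\ge2$.

A straight line is {\it invariant} if the vector field $(P,Q,R)$ is tangent to
it at each of its points. Lines filled with singular points are included.
The invariant lines form an algebraic subset of the variety of all lines, and
we call an invariant line {\it isolated} if it is an isolated point of this
subset. When there are finitely many invariant lines, all of them are
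isolated. In this paper we find the largest possible number of isolated
invariant lines in every degree.

In the plane the answer is $3d-1$, or $3d$ with the line at infinity, see
Art\'es, Gr\"unbaum and Llibre \cite{AGL} and Christopher, Llibre and Pereira
\cite{CLP}. The cubic systems which reach this number, with multiplicities,
were classified by Llibre and Vulpe \cite{LV}. Foliations with $3d$ distinct
invariant lines have been studied by Mar\'{\i}n and Pereira \cite{MP} and by
Bedrouni and Mar\'{\i}n \cite{BM4,BM5}. In higher dimension, invariant
{\it hyperplanes} are factors of the extactic polynomial of Pereira \cite{Per},
and their number was bounded in this way by Llibre and Medrado \cite{LM}.
A generic foliation of $\PP^3$ has no invariant algebraic curve, see Soares
\cite{So}. As far as we know, the maximum number of invariant {\it lines} in
three--space has not been determined before.

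Our starting point is the idea of \cite[Section 4]{LV}. There the invariant
lines are the common linear factors of some comitants which measure the
contact of a trajectory with its tangent line. The degree of the first
comitant bounds the number of lines, and at the maximum the first comitant
divides the others.

We construct similar comitants in two settings at once. Let
$X=(X_0,X_1,X_2,X_3)$ be a vector field on $\C^4$ whose components are forms
of degree $d$ in ${\bf x}=(x_0,x_1,x_2,x_3)$. It acts as a derivation, and we
put $X'=X(X)$ and $X''=X(X')$ componentwise. A line $\PP(\Lambda)\subset\PP^3$
is invariant if $X(\Lambda)\subset\Lambda$.

\smallskip\noindent{\it The affine case, $\eps=0$.} Here $X_0=0$, and
$X_1,X_2,X_3$ are $P,Q,R$ homogenized to degree $d$. Only lines which are not
in the plane at infinity $x_0=0$ are counted. We put
$$
\G_0=X,\qquad \G_1=X\wedge X',\qquad \G_2=X\wedge X''.
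$$

\noindent{\it The projective case, $\eps=1$.} Here $X$ defines a foliation of
degree $d$ of $\PP^3$, that is, the components of ${\bf x}\wedge X$ have no
common factor. All lines are counted. We put
$$
\G_0={\bf x}\wedge X,\qquad \G_1={\bf x}\wedge X\wedge X',\qquad
\G_2={\bf x}\wedge X\wedge X''.
$$

In both cases the components of $\G_0$ have no common factor, and
$$
\deg\G_0=s:=d+\eps,\qquad \deg\G_1=3d-1+\eps,\qquad \G_2=X(\G_1).
$$
The {\it inflection scheme} $Z\subset\PP^3$ is defined by the components of
$\G_1$. We denote by $N$ the number of isolated invariant lines, and we put
$$
M=7d^2-5d+1\quad\hbox{if }\eps=0,\qquad\quad M=7d^2-2d+1\quad\hbox{if }\eps=1.
$$

\noindent\textbf{Main Theorem.} {\it In both cases the following statements
hold.
\begin{itemize}
\item[(a)] $N\le M$.
\item[(b)] $N=M$ if and only if $Z$ is a reduced curve, with no component at
infinity when $\eps=0$, and the components of $\G_2$ belong to the ideal
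generated by those of $\G_1$. In that case $Z$ is the union of the invariant
lines.
\item[(c)] For every $d\ge2$ the equality $N=M$ holds for the system
\begin{equation}\label{fermat}
\dot x=x^d-x,\qquad \dot y=y^d-y,\qquad \dot z=z^d-z
\end{equation}
when $\eps=0$, and for $X=(x_0^d,x_1^d,x_2^d,x_3^d)$ when $\eps=1$.
\end{itemize}}

\begin{corollary}\label{cor}
(i) Among real systems (\ref{sys}) with finitely many invariant lines in
$\C^3$, the maximum number of real invariant lines is $19$ for quadratic
systems and $49$ for cubic systems.

(ii) An endomorphism of $\PP^3$ of degree $d\ge2$ has at most $7d^2-2d+1$
isolated invariant lines, and the power map has exactly this number.
\end{corollary}

If $Z$ is a curve, then (a) is a standard computation of the degree of a
determinantal locus. The difficulty, which has no analogue in the plane, is
that $Z$ may contain a surface, and the invariant lines may lie on it. This
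happens for every system with $R=0$ or $R=xQ-yP$, unless $\G_1$ vanishes
identically. The surface can have degree $3d-1$, and then B\'ezout's theorem
allows about $12d^2$ lines on it. We show that a surface of large degree
forces $\G_0$ to vanish on a large curve, and that this curve absorbs the
excess. For this we combine two estimates. The first is a variant of the
tangency formula for foliations \cite[Chapter 2]{Br}. The second comes from
differentiating along tangent lines, as Salmon and Clebsch did to bound the
number of lines on a surface (see \cite{BR}).

We do not list all the systems with $N=M$. We also do not treat dimensions
greater than three, or the maximum number of real lines for $d\ge4$.

\sect{2. Necessary conditions for the existence of an invariant straight line}

If $\eps=0$ we put $v=X$. If $\eps=1$ we work on the set $x_0\ne0$, which
contains any given point after a linear change of coordinates, and we put
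$v=X-(X_0/x_0)\,{\bf x}$. In both cases $v_0=0$, and $v$ restricts on $x_0=1$
to a polynomial vector field with the same invariant lines as $X$.

Let $v'=v(v)=Dv\cdot v$. For $\eps=1$, Euler's identity gives $X'\equiv v'$
modulo ${\bf x}$ and $v$, so that $\G_0={\bf x}\wedge v$ and
$\G_1={\bf x}\wedge v\wedge v'$. Hence, in both cases:
\begin{itemize}
\item the components of $v$ and those of $\G_0$ generate the same ideal $J$;
\item the components of $v\wedge v'$ and those of $\G_1$ generate the same
ideal, and this ideal is contained in $J^2$;
\item $X(f)\equiv v(f)\pmod f$ for every form $f$.
\end{itemize}
A subvariety of $\PP^3$ is {\it invariant} if $X$ preserves its ideal.

\begin{lemma}\label{lines}
(a) The comitants $\G_1$ and $\G_2$ vanish on every invariant line.

(b) Let $W\subset Z$ be an irreducible invariant variety of positive dimension
on which $\G_0\not\equiv0$. If $\eps=0$, assume that $W$ is not at infinity.
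If $W$ is a curve, then it is an invariant line. If $\dim W\ge2$, then an
invariant line $L\subset W$ on which $\G_0\not\equiv0$ is not isolated.
\end{lemma}

\begin{proof}
(a) If $X(\Lambda)\subset\Lambda$, then $X'$ and $X''$ also map $\Lambda$ into
$\Lambda$. When $\eps=0$ the values of $X,X',X''$ on $\Lambda$ lie in the
one--dimensional space $\Lambda\cap\{x_0=0\}$. The assertion follows in both
cases.

(b) Work in the chart $x_0=1$, and let $p\in W$ with $v(p)\ne0$. The trajectory
through $p$ stays in $W$, where $v\wedge v'=0$. So its direction is constant,
and the line $L_p$ through $p$ with direction $v(p)$ is invariant and lies in
$W$. This settles the case of a curve. If $\dim W\ge2$, take $p\in L$ with
$v(p)\neq 0$ and points $p_n\in W\setminus L$ tending to $p$. Then $L_{p_n}\ne L$
and $L_{p_n}\to L_p=L$.
\end{proof}

From now until the end of Section 4 we assume $\G_1\not\equiv0$. We write
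$$
\G_1=F\,\eta,\qquad e=\deg F,\qquad \delta=\deg\eta=3d-1+\eps-e,
$$
where $F$ is a form and the components of $\eta$ have no common factor. We
regard $\eta$ as a linear form on $\C^3$ if $\eps=0$, and on $\C^4$ if
$\eps=1$. It describes the osculating plane of the trajectory. If $\eps=1$,
then $\eta$ annihilates ${\bf x}$, so $\delta\ge1$. Thus $e\le3d-1$ in both
cases.

Let $f_1,\dots,f_r$ be the irreducible factors of $F$ which are {\it not}
invariant, that is, $f_j\nmid X(f_j)$. Let $e_j$ be the degree of $f_j$ and
$m_j$ its multiplicity in $F$. We put
$$
f=f_1\cdots f_r,\qquad e_0=\deg f,\qquad k=e-e_0,\qquad
\Phi_j=X(f_j)^{m_j}\,F/f_j^{m_j}.
$$
The form $\Phi_j$ has degree $e+m_j(d-1)$ and is not divisible by $f_j$.

\begin{lemma}\label{deriv}
Modulo $f_j$, the components of $\Phi_j\,\eta$ belong to $J^{m_j+2}$.
\end{lemma}

\begin{proof}
Write $h=f_j$, $m=m_j$, $F=h^mg$ and $v\wedge v'=F\tilde\eta$. The components
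of $\tilde\eta$ generate the same ideal as those of $\eta$. For $l\ge1$ let
$$
\Omega_l=v\wedge D^lv(v,\dots,v).
$$
The components of $\Omega_l$ lie in $J^{l+1}$, and $\Omega_1=h^mg\tilde\eta$.

We compute in the local ring of the surface $h=0$ at its generic point. There
some component of $v$ is a unit, so $v'\equiv\lambda v\pmod{h^m}$ for a
function $\lambda$. Since
$$
v(\Omega_l)=v'\wedge D^lv(v,\dots,v)+l\,v\wedge D^lv(v',v,\dots,v)+\Omega_{l+1},
$$
we have $\Omega_{l+1}\equiv v(\Omega_l)-(l+1)\lambda\Omega_l\pmod{h^m}$. By
induction on $l$ this gives, for $0\le l\le m$,
$$
\Omega_{l+1}\equiv\frac{m!}{(m-l)!}\,h^{m-l}\,v(h)^l\,g\,\tilde\eta
\pmod{h^{m-l+1}}.
$$
For $l=m$ we obtain $\Omega_{m+1}=m!\,\Phi_j\tilde\eta$ on the surface $h=0$.
\end{proof}

We say that an isolated invariant line is of {\it type $1$} if $\G_0$ or
$\eta$ vanishes identically on it, and of {\it type $2$} otherwise. Let $N_1$
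and $N_2$ be the numbers of these lines, so that $N=N_1+N_2$.

By Lemma \ref{lines}(a), $F$ vanishes on a line of type 2. By Lemma
\ref{lines}(b), no invariant factor of $F$ vanishes on it. Hence some $f_j$
vanishes on it. Since the line is invariant, $X(f_j)$ and $X(f)$ vanish on it
too.

\sect{3. Section by a general plane and invariant straight lines of type 1}

We fix a plane $\Gamma\subset\PP^3$ with the following properties. Each of them
holds for a general plane.
\begin{itemize}
\item[(G1)] $\G_0$ and $\eta$ have finitely many zeros on $\Gamma$.
\item[(G2)] The isolated invariant lines meet $\Gamma$ in $N$ distinct points.
Neither $\G_0$ nor $\eta$ vanishes at the points given by lines of type 2.
\item[(G3)] Each $f_j$ cuts out on $\Gamma$ a reduced irreducible curve $C_j$,
on which $\Phi_j\not\equiv0$.
\item[(G4)] $\Gamma$ is not a limit of tangent planes of the surface $f=0$.
\end{itemize}

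The components of $\G_0$, and those of $\eta$, span two linear systems on
$\Gamma$. We blow up base points of either system until both are free. Let
$Y\to\Gamma$ be the resulting map, $p_i$ the centres (possibly infinitely
near), $E_i$ the total transforms of the exceptional curves, and $H$ the
class of a line. Thus $H^2=1$, $E_i^2=-1$, and these classes are mutually
orthogonal. The two free systems have classes
$$
\sigma=sH-\sum\nu_iE_i,\qquad \Pi=\delta H-\sum\pi_iE_i,
$$
with integers $\nu_i,\pi_i\ge0$ and $(\nu_i,\pi_i)\ne(0,0)$. Both classes are
nef.

Let $I$ be the set of indices of the centres which lie over zeros of $\G_0$.
It contains every $i$ with $\nu_i>0$. Let $\mu_i^j$ be the multiplicity at
$p_i$ of the strict transform of $C_j$, and let $\mu_i=\sum_j\mu_i^j$. We regard
$\nu,\pi,\mu^j,\mu$ as vectors of $\R^I$, with the usual scalar product and
norm. We put
$$
q=\delta^2-s\delta+d^2+\eps(d+1),\qquad a=|\nu|^2-\ip\nu\pi,\qquad
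b=\sum_{i\in I,\ \nu_i=0}\pi_i^2,\qquad u=d-\delta.
$$
For $e=0$ the value of $q$ is $M$. In general
\begin{equation}\label{q}
q=M-e\,(5d-2+\eps-e).
\end{equation}

\begin{lemma}\label{base}
The following inequalities hold.
\begin{itemize}
\item[(a)] $N_1\le q-b$.
\item[(b)] $|\pi|\le\delta$ and $a\ge su+\eps$.
\item[(c)] $\ip{\mu^j}\nu\le se_j$ for every $j$, and
$\ip\mu\nu\ge2|\nu|^2-\ip\nu\pi-sk$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\eps=0$, then the direction of $X$ and the kernel of $\eta$ define a full
flag of subbundles of $\cO_Y^3$. Its successive quotients have classes
$-\sigma$, $\sigma-\Pi$, $\Pi$. If $\eps=1$, then the point, the tangent line
and the kernel of $\eta$ define a full flag in $\cO_Y^4$, with quotients of
classes $-H$, $H-\sigma$, $\sigma-\Pi$, $\Pi$.

The second Chern character of a trivial bundle is zero, so the squares of
these classes add up to zero. This gives
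$\sigma^2-\sigma\Pi+\Pi^2=\eps(\sigma H-H^2)$, that is,
\begin{equation}\label{chern}
\sum_{{\rm all}\ i}(\nu_i^2-\nu_i\pi_i+\pi_i^2)=q.
\end{equation}

(a) Every term of (\ref{chern}) is at least $1$. The lines of type 1 give
$N_1$ distinct centres which are points of $\Gamma$. A centre with $i\in I$ and
$\nu_i=0$ is infinitely near, so it is not one of these. Such centres
contribute $b$ to (\ref{chern}).

(b) Since $\Pi^2\ge0$, we have $\sum_{{\rm all}\ i}\pi_i^2\le\delta^2$. So
$|\pi|\le\delta$, and (\ref{chern}) gives $a\ge q-\delta^2=su+\eps$.

(c) Let $\widetilde C_j\subset Y$ be the strict transform of $C_j$. The first
inequality says that $\sigma\cdot\widetilde C_j\ge0$.

The components of $F\eta$ lie in $J^2$. Therefore the divisor
$$
S=(\hbox{total transform of }F=0)+\sum\pi_iE_i-2\sum\nu_iE_i
$$
is effective, and it contains $\sum_j\widetilde C_j$. As $\sigma$ is nef,
$$
se_0-\ip\mu\nu=\sigma\cdot\sum_j\widetilde C_j\le\sigma\cdot S
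=se-2|\nu|^2+\ip\nu\pi. \qedhere
$$
\end{proof}

\sect{4. Two bounds for the number of invariant straight lines of type 2}

For a local branch $w$ of a curve of $\Gamma$, we denote by $\ord_w$ the order
along $w$ of a function or of an ideal. Let $\mathcal B_j$ be the set of
branches of $C_j$ centred at zeros of $\G_0$. On $Y$ the ideals $J$ and
$(\eta)$ define the divisors $\sum\nu_iE_i$ and $\sum\pi_iE_i$. Intersecting
them with $\widetilde C_j$ over the zeros of $\G_0$, we get
\begin{equation}\label{orders}
\sum_{w\in\mathcal B_j}\ord_wJ=\ip{\mu^j}\nu,\qquad
\sum_{w\in\mathcal B_j}\ord_w(\eta)=\ip{\mu^j}\pi.
\end{equation}

\begin{lemma}\label{first}
$\displaystyle N_2\le e_0(e_0+d-1)-\sum_{i\in I}\mu_i(\mu_i-1+\nu_i)$.
\end{lemma}

\begin{proof}
By (G3), the curve $C=\bigcup C_j$ cut out by $f$ is reduced, and $X(f)$ does
not vanish identically on any of its components. So $X(f)$ has
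$e_0(e_0+d-1)$ zeros on $C$, counted with multiplicities. The lines of type 2
give $N_2$ of them, at points where $\G_0\ne0$.

Let $p$ be a zero of $\G_0$ on $C$. Take affine coordinates $y_1,y_2,y_3$ at
$p$ with $\Gamma=\{y_3=0\}$. For a branch $w$ of $C$ at $p$ put
$$
c_w=\min(\ord_w\partial_1f,\ \ord_w\partial_2f).
$$
By (G4) we have $\ord_w\partial_3f\ge c_w$, since otherwise the tangent planes
along $w$ would tend to $\Gamma$. Hence
$$
\ord_wX(f)=\ord_wv(f)\ge\ord_wJ+c_w.
$$
The sum of the $c_w$ over the branches at $p$ is the intersection multiplicity
at $p$ of the reduced plane curve $C$ with a general polar. It is classical
that this number is at least $\sum\mu_i(\mu_i-1)$, where the sum is over $p$
and the centres infinitely near to $p$, see \cite[Chapter 6]{CA}. It remains
to add over all $p$ and to use (\ref{orders}).
\end{proof}

\begin{lemma}\label{second}
If $e\ge2s$, then $N_2\le e_0(e+d-1)-3\ip\mu\nu+\ip\mu\pi$.
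\end{lemma}

\begin{proof}
Let $n_j$ be the number of lines of type 2 on the surface $f_j=0$. The form
$\Phi_j$ has $e_j(e+m_j(d-1))$ zeros on $C_j$. Each of these lines gives a zero
of order at least $m_j$, at a point where $\G_0\ne0$. For $w\in\mathcal B_j$,
Lemma \ref{deriv} gives
$$
\ord_w\Phi_j\ge(m_j+2)\ord_wJ-\ord_w(\eta).
$$
Using (\ref{orders}) and dividing by $m_j$, we obtain
$$
n_j\le\frac1{m_j}\Big[e\,e_j-2\ip{\mu^j}\nu+\ip{\mu^j}\pi\Big]
+(d-1)e_j-\ip{\mu^j}\nu .
$$
By Lemma \ref{base}(c) the bracket is at least $(e-2s)e_j\ge0$. So the
inequality remains true with $1/m_j$ replaced by $1$. Now add over $j$ and use
$N_2\le\sum n_j$.
\end{proof}

\sect{5. Systems whose inflection scheme contains a surface}

In this section we show that such systems never reach the number $M$.

\begin{proposition}\label{surface}
If $\dim Z\ge2$, then $N<M$.
\end{proposition}

\begin{proof}
Suppose first that $\G_1\equiv0$. By Lemma \ref{lines}(b) with $W=\PP^3$, the
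comitant $\G_0$ vanishes on every isolated invariant line. Its components have
degree $s$ and no common factor, so B\'ezout's theorem on a general plane
gives $N\le s^2<M$.

Now let $\G_1\not\equiv0$. Then $1\le e\le3d-1$, and we consider two cases.

\smallskip\noindent\textbf{Case $e_0\le2d-1$.} By Lemmas \ref{base}(a) and
\ref{first} and by (\ref{q}),
$$
N-M\le e_0(e_0+d-1)-e(5d-2-e).
$$
If $e\le2d-1$, the right--hand side is at most $e(2e-4d+1)<0$, because
$e_0\le e$. If $2d\le e\le3d-1$, then by concavity
$$
e(5d-2-e)\ge\min\{2d(3d-2),\ (3d-1)(2d-1)\}>(2d-1)(3d-2)\ge e_0(e_0+d-1).
$$
So $N<M$.

\smallskip\noindent\textbf{Case $e_0\ge2d$.} We have $e=2d-1+\eps+u$. Put
$$
T=e(e+d-1)-N_2+b.
$$
By Lemma \ref{base}(a) and (\ref{q}),
\begin{equation}\label{goal}
N-M\le e(2u-1+\eps)-T.
\end{equation}
We derive two lower bounds for $T$.

Define $\tilde\mu\in\R^I$ by $\tilde\mu_i=\mu_i$ if $\nu_i>0$, and
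$\tilde\mu_i=\max(\mu_i-1,0)$ if $\nu_i=0$. Then
$$
\mu_i(\mu_i-1+\nu_i)\ge\tilde\mu_i^2,\qquad \ip{\tilde\mu}\nu=\ip\mu\nu,\qquad
\ip\mu\pi\le\ip{\tilde\mu}\pi+b.
$$
Let $\rho=\tilde\mu-2\nu$. By Lemma \ref{base}(c),
$$
|\tilde\mu|^2=4\ip\mu\nu-4|\nu|^2+|\rho|^2\ge4a-4sk+|\rho|^2 .
$$
Hence Lemma \ref{first} gives
\begin{equation}\label{T1}
T\ge k(e+e_0+d-1-4s)+4a+|\rho|^2 .
\end{equation}
Also, by Lemma \ref{base}(b) and (c),
$$
3\ip\mu\nu-\ip{\tilde\mu}\pi\ge6|\nu|^2-5\ip\nu\pi-3sk-\ip\rho\pi
\ge6a-3sk-\delta|\rho| .
$$
Hence Lemma \ref{second} gives
\begin{equation}\label{T2}
T\ge k(e+d-1-3s)+6a-\delta|\rho|\qquad\hbox{whenever } e\ge2s.
\end{equation}
We use (\ref{T1}) when $|\rho|$ is large, and (\ref{T2}) when it is small.

\smallskip\noindent\textbf{Subcase $\eps=0$.} Here $s=d$, $e\ge2s$, $u\ge1$ and
$a\ge du$. Moreover
$$
e(2u-1)=(2d-1+u)(2u-1)<4du+2u^2 .
$$
The terms containing $k$ in (\ref{T1}) and (\ref{T2}) are nonnegative, because
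$k\ge1$ implies $e\ge2d+1$. If $|\rho|\ge2u$, then (\ref{T1}) gives
$T\ge4du+4u^2$. If $|\rho|<2u$, then (\ref{T2}) gives
$$
T\ge6du-2u(d-u)=4du+2u^2 .
$$
In both situations $N<M$ by (\ref{goal}).

\smallskip\noindent\textbf{Subcase $\eps=1$.} Here $s=d+1$, $e=2d+u$,
$0\le k\le u$ and $a\ge(d+1)u+1$. By (\ref{goal}) it suffices to prove
$T>4du+2u^2$.

If $k\ge1$, the coefficient of $k$ in (\ref{T1}) is at least $d+u-5\ge-2$. So
for every $k$ we have
$$
T\ge4du+2u+4+|\rho|^2 .
$$
This is enough if $u\le1$ or $|\rho|\ge2u$. Otherwise $u\ge2$ and $|\rho|<2u$.
Then $e\ge2s$, and the coefficient of $k$ in (\ref{T2}) is $u-4\ge-2$. Therefore
$$
T\ge-2u+6(d+1)u+6-2u(d-u)=4du+2u^2+4u+6 .
$$
So $N<M$ in this subcase too.
\end{proof}

\sect{6. Systems with the maximum number of invariant straight lines}

\begin{proof}[Proof of the Main Theorem]
(a) By Proposition \ref{surface} we may assume $\dim Z\le1$. The components of
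$\G_1$ are the maximal minors of a $3\times2$ matrix with columns of degrees
$d$, $2d-1$ if $\eps=0$. They are the maximal minors of a $4\times3$ matrix
with columns of degrees $1$, $d$, $2d-1$ if $\eps=1$.

We use two standard facts about the maximal minors of such an $(l+1)\times l$
matrix, when they vanish in codimension at least two. First, they generate a
Cohen--Macaulay ideal of codimension two, which is in particular saturated
and unmixed \cite[Theorem 20.15]{Ei}. Second, the degree of this ideal is the
complete homogeneous symmetric polynomial of degree $2$ in the degrees of the
columns \cite[Theorem 14.4]{Fu}.

So $Z$ is a curve without embedded points. Its degree is
$$
d^2+d(2d-1)+(2d-1)^2=7d^2-5d+1
$$
if $\eps=0$, and it exceeds this number by $1+d+(2d-1)=3d$ if $\eps=1$. Thus
$\deg Z=M$. By Lemma \ref{lines}(a) all the invariant lines are components of
$Z$. Hence they are all isolated and $N\le M$. Equality holds exactly when $Z$
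is the reduced union of the invariant lines that are counted.

(b) Suppose $N=M$. By Proposition \ref{surface} and the proof of (a), $Z$ is
the reduced union of these lines, and its ideal is generated by the components
of $\G_1$. By Lemma \ref{lines}(a) this ideal contains the components of
$\G_2$.

Conversely, suppose that the conditions in (b) hold. Since $\G_2=X(\G_1)$, the
derivation $X$ preserves the ideal of $Z$. So the local flow of $X$ preserves
the cone over $Z$ and each of its components. The comitant $\G_0$ does not
vanish identically on any component. Indeed, the ideal of $Z$ is contained in
$J^2$, so $Z$ would not be reduced along that component. By Lemma
\ref{lines}(b) every component is an invariant line. Hence $N=\deg Z=M$.

(c) Put $n=d-1$ and $X=(x_0^d,\dots,x_3^d)$. Let $p,p'\in\C^4$ be nonzero
vectors with disjoint supports, whose nonzero entries are $n$--th roots of
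unity. Then
$$
X(\alpha p+\beta p')=\alpha^dp+\beta^dp',
$$
so $p$ and $p'$ span an invariant line. For supports of sizes $(1,1)$, $(2,1)$,
$(2,2)$ and $(3,1)$ we obtain $6$, $12n$, $3n^2$ and $4n^2$ lines, respectively.
Their total number is $7n^2+12n+6=7d^2-2d+1$.

The components of $\G_0$ are $\pm x_ix_j(x_i^n-x_j^n)$, and those of $\G_1$ are
$$
\pm d\,x_ix_jx_l(x_i^n-x_j^n)(x_i^n-x_l^n)(x_j^n-x_l^n).
$$
Neither family has a common factor. So $X$ defines a foliation of degree $d$,
the scheme $Z$ is a curve, and all these lines are isolated. This proves (c)
for $\eps=1$.

The homogenization of (\ref{fermat}) is $X-x_0^n\,{\bf x}$, which has the same
invariant lines as $X$. Exactly $3+3n=3d$ of the lines above lie at infinity.
The other $7d^2-5d+1$ are invariant lines of (\ref{fermat}), and they are
isolated. This proves (c) for $\eps=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
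(i) The upper bounds are the values of $M$ for $\eps=0$ and $d=2,3$. For these
degrees the roots of unity used above are $\pm1$, so all the invariant lines of
(\ref{fermat}) are real.

(ii) Lift the endomorphism to a homogeneous map $X:\C^4\to\C^4$ which vanishes
only at the origin. It maps a line $\PP(\Lambda)$ into itself if and only if
$X(\Lambda)\subset\Lambda$. If ${\bf x}\wedge X$ vanished on a surface, then $X$
would be equal on it to $g\,{\bf x}$, where $g$ is a nowhere vanishing section
of $\cO(d-1)$. This is impossible for $d\ge2$. So the Main Theorem applies with
$\eps=1$.
\end{proof}

\end{document}
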